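\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\rN}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\wf}{\operatorname{WF}}

\title{A Short Proof of the Orders of Artifacts in Limited Data Spherical Radon Transform: Flat Observation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filtered back projection of spherical means produces artifacts when the centers fill only a segment (in $\rN^2$) or a rectangle (in $\rN^3$). For a data cut-off vanishing to order $k$ at the boundary, L.~V.~Nguyen found the orders of the reconstruction kernel: $0$ on the diagonal, $-k-\frac12$ for rotations around an end point or an edge, and $-2k-1$ for rotations around a vertex. We derive all these orders, and their optimality, from one factorization. In suitable coordinates the kernel is, microlocally, a pseudo-differential operator applied to an explicit density on a linear subspace. No end point asymptotics and no composition of wave front sets are needed. The Sobolev gains of $k$ and $2k$ derivatives then follow from Plancherel's theorem.
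\end{abstract}

\section{Introduction}\label{S:intro}

Write the points of $\rN^n$ as $x=(x_1,x')$, and put $\mS=\{x_1=0\}$ and $\Omega=\{x_1>0\}$. For $f\in C_0^\infty(\Omega)$, let $\mR f(z,t)$ be the surface integral of $f$ over the sphere with center $z\in\mS$ and radius $t$. Recovering $f$ from $\mR f$ is a model problem of photoacoustic tomography, sonar and radar. It is solved by $f=\pi^{-n}x_1\mR^*\mP\mR f$ (see \cite{BK,Be,NR}), where
$$\mR^*g(x)=\int_\mS g(z,|x-z|)\,dz,\qquad \mP h(r)=\int_\rN\int_0^\infty e^{i(t^2-r^2)\lambda}|\lambda|^{n-1}h(t)\,dt\,d\lambda .$$
If the detectors cover only a compact set $\Gamma\subset\mS$, one inserts a cut-off $\chi$ that is smooth on $\Gamma$ and zero elsewhere, and computes
$$\mT f=\frac{x_1}{\pi^n}\,\mR^*\mP\chi\mR f .$$
Our subject is the Schwartz kernel $\mu$ of $\mT$. We use $\chi(z)$ and $\chi(z')$ interchangeably for $z=(0,z')$.

\medskip

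Let $\ell(x,\xi)$ be the line $x+\rN\xi$. Put $\sigma_0(x,\xi)=\chi(z)$ if this line meets $\mS$ at $z$, and $\sigma_0(x,\xi)=0$ if it is parallel to $\mS$. For $\chi\in C^\infty(\mS)$, the operator $\mT$ is pseudo-differential with principal symbol $\sigma_0$ \cite{N13}. A cut-off that vanishes only to a finite order $k\geq0$ at $\partial\Gamma$ adds singularities to the image. Frikel and Quinto \cite{FQ15} located these artifacts. Nguyen \cite[Theorems~2.2 and~3.3]{N} determined their strength when $\Gamma$ is a segment or a rectangle, and these are the two theorems that we reprove.

The proof in \cite{N} localizes $\mu$ by the product and composition rules for wave front sets. It expands an oscillatory integral at its end points by repeated integration by parts, and it uses separate representations of $\mu$ for the diagonal, the vertices and the edges. The Sobolev estimates then come from H\"ormander's continuity theorem for canonical relations that are not graphs. Barannyk, Frikel and Nguyen \cite{BFN} extended this method to curved surfaces, with an additional lifting argument in three dimensions.

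\medskip

Our proof has two steps. First, the substitution $x\mapsto(|x|^2,-2x')$ turns $\mT$ into the Fourier multiplier $\chi(\theta'/\theta_1)$. Second, near a point of $\Gamma$, taken as the origin, the cut-off has the form $g(z')\prod_{j\in J}(z_j)_+^k$ with $g$ smooth. Here $d=|J|$ is $0$ in the interior, $1$ at an end point or inside an edge, and $2$ at a vertex. For $\theta_1>0$ the multiplier therefore splits locally as
\begin{equation}\label{E:idea}
\chi(\theta'/\theta_1)=\Big[\theta_1^{-kd}\,g(\theta'/\theta_1)\Big]\cdot\prod_{j\in J}(\theta_j)_+^k .
\end{equation}
The first factor is an ordinary symbol of order $-kd$. The second is the Fourier transform of a density on a $d$-dimensional subspace, and this density is smooth at the points that matter. Such a density gives a kernel of order $-d/2$. Hence $\mu$ has order $-kd-d/2$, which is the assertion of both theorems.

\medskip

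The first step is classical in substance. Quadratic substitutions are used to invert $\mR$ in \cite{BK,No,Be,NR}, and $\mR$ is related to the classical Radon transform in \cite{De,Be} and, for limited data, by Palamodov \cite{Pa}. Limited angle X-ray tomography is also well known to lead to a multiplier \cite{Ka,FQ13}. The closest precedent for the second step is Nguyen's study of that planar problem \cite{N15a,N15b}, where the kernel is reduced to model integrals containing a symbol times a Heaviside function. What we add is the use of \eqref{E:idea} as a factorization of operators, so that pseudo-locality does the work of the asymptotic expansions for all faces of $\Gamma$ at once.

One statement needs a correction. The diagonal has to be excluded from part c) of \cite[Theorem~3.3]{N}. The proof given there excludes it tacitly, and Remark~\ref{R:diag} shows that the assertion is false on it.

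\medskip

Section~\ref{S:2dim} treats the segment and contains the two lemmas on which everything rests. Section~\ref{S:3dim} applies them to the rectangle, and Section~\ref{S:Re} comments on their scope. The Appendix states the textbook facts we use. No other result is assumed.

\section{Two dimensional problem}\label{S:2dim}

Let $n=2$, $\Gamma=\{0\}\times[-1,1]$ and $z_\pm=(0,\pm1)$. On $\Gamma$ let $\chi(z)=h(z_2)$, where $h\in C^\infty([-1,1])$ \emph{vanishes to order $k$} at $\pm1$. By this we mean that $h^{(k)}$ is the first derivative of $h$ that is nonzero there.

In any dimension, $\Delta$ denotes the diagonal of $(T^*\Omega\setminus0)\times(T^*\Omega\setminus0)$, and $\Delta_\mV$ its part where $\ell(x,\xi)$ meets $\Gamma$. For a point, a segment or an affine subspace $L\subset\mS$, the rotations around $L$ define the relation
\begin{multline*}
\Lambda_L=\big\{(x,\tau(x-z);\,y,\tau(y-z)):\ x,y\in\Omega,\ z\in L,\ \tau\neq0,\\
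|x-z|=|y-z|,\ x-y\perp L\big\}.
\end{multline*}
The last condition is void if $L$ is a point. Since $x_1,y_1>0$, we have for $z\in\mS$
\begin{equation}\label{E:same}
|x-z|=|y-z|\ \text{ and }\ x'=y'\quad\Longrightarrow\quad x=y .
\end{equation}
In particular $\Lambda_\mS\subset\Delta$. We abbreviate $\Lambda_\pm=\Lambda_{\{z_\pm\}}$.

\begin{prop}[{\cite{FQ15,N}}]\label{P:2}
$\wf(\mu)'\subset\Delta_\mV\cup\Lambda_+\cup\Lambda_-$.
\end{prop}

\begin{theorem}[{\cite[Theorem~2.2]{N}}]\label{T:2}
\leavevmode
\begin{itemize}
\item[a)] At each point of $\Delta\setminus(\Lambda_+\cup\Lambda_-)$, the kernel $\mu$ is microlocally in $I^0(\Delta)$ and has principal symbol $\sigma_0$.
\item[b)] At each point of $\Lambda_\pm\setminus\Delta$, it is microlocally in $I^{-k-\frac12}(\Lambda_\pm)$, and this order is exact.
\end{itemize}
\end{theorem}

The theorem does not depend on the proposition, which comes out as a by-product. We state the two lemmas for every $n\geq2$, every compact $\Gamma\subset\mS$, and every bounded measurable $\chi$ vanishing off $\Gamma$. The labels (W1)--(W3) and (F1)--(F2) refer to the Appendix.

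\subsection{Reduction to a Fourier multiplier}

The map
$$\Phi(x)=(|x|^2,-2x')$$
is a diffeomorphism of $\Omega$ onto an open subset of $\rN^n$, and $|\det\Phi'(x)|=2^nx_1$. For $z\in\mS$ and $\theta=\lambda(1,z')$,
\begin{equation}\label{E:lin}
\theta\cdot\Phi(x)=\lambda\big(|x-z|^2-|z|^2\big),\qquad \Phi'(x)^t\theta=2\lambda(x-z).
\end{equation}
To a distribution $K$ on $\rN^n$ we attach the kernel
$$K^\sharp(x,y)=2^nx_1\,K\big(\Phi(x)-\Phi(y)\big).$$
Its operator sends $2^nx_1\,F\circ\Phi$ to $2^nx_1\,(K*F)\circ\Phi$. By (W2),
\begin{equation}\label{E:pull}
\wf(K^\sharp)'\subset\big\{(x,\Phi'(x)^t\theta;\,y,\Phi'(y)^t\theta):\ (\Phi(x)-\Phi(y),\theta)\in\wf(K)\big\}.
\end{equation}
A point of the set on the right determines $\theta$, because $\Phi'$ is invertible.

By a \emph{conic cut-off at} $\theta^*\neq0$ we mean a function $\psi\in C^\infty(\rN^n)$ supported in a narrow cone around $\theta^*$ and vanishing near $0$. For $|\theta|\geq1$ it is required to be homogeneous of degree $0$, and equal to $1$ in a narrower cone around $\theta^*$.

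\begin{lemma}\label{L:mult}
Let $m(\theta)=\chi(\theta'/\theta_1)$, with $m=0$ where $\theta_1=0$. Then $\mu=\check m^\sharp$. Moreover:
\begin{itemize}
\item[i)] Every point of $\wf(\mu)'$ has the form
\begin{equation}\label{E:p}
p=\big(x^*,\tau(x^*-z^*);\,y^*,\tau(y^*-z^*)\big),\qquad z^*\in\Gamma,\quad\tau\neq0 .
\end{equation}
\item[ii)] If $\ell(x^*,\xi^*)$ misses the singular support of $\chi$, then $\mu\in I^0(\Delta)$ microlocally at $(x^*,\xi^*;x^*,\xi^*)$, with principal symbol $\sigma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f\in C_0^\infty(\Omega)$ as $f(y)=2^ny_1F(\Phi(y))$ with $F\in C_0^\infty(\Phi(\Omega))$. Use polar coordinates around $z$, replace $\lambda$ by $-\lambda$, and apply \eqref{E:lin} with $\theta=\lambda(1,z')$:
\begin{align*}
\mP\mR f(z,|x-z|)&=\int_\rN|\lambda|^{n-1}\int_\Omega e^{i\lambda(|x-z|^2-|y-z|^2)}f(y)\,dy\,d\lambda\\
&=\int_\rN e^{i\theta\cdot\Phi(x)}\hat F(\theta)\,|\lambda|^{n-1}d\lambda .
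\end{align*}
Multiply by $\pi^{-n}x_1\chi(z)$ and integrate in $z$. Since $d\theta=|\lambda|^{n-1}d\lambda\,dz'$, the integral converges absolutely and gives $\mT f=2^nx_1(\check m*F)\circ\Phi$. Thus $\mu=\check m^\sharp$.

i) The support of $m$ lies in the closed cone $\{\lambda(1,z'):\lambda\in\rN,\ z\in\Gamma\}$. Apply (W1), \eqref{E:pull} and \eqref{E:lin}.

ii) Let $\xi=\Phi'(x)^t\theta$. Then $m(\theta)=\sigma_0(x,\xi)$: this is \eqref{E:lin} if $\theta_1\neq0$, and both sides are zero if $\xi_1=2x_1\theta_1=0$. By hypothesis, $m$ is smooth near the vector $\theta^*$ corresponding to $(x^*,\xi^*)$; when $\theta_1^*=0$, it vanishes near $\theta^*$. So $A=\psi m$ is a symbol of order $0$ for a conic cut-off $\psi$ at $\theta^*$. By (W1) and \eqref{E:pull}, $\mu\equiv\check A^\sharp$ at the given point, and (F2) gives the claim.
\end{proof}

\subsection{Factorization of the multiplier}

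Let $t_+^k$ be $t^k$ for $t\geq0$ and $0$ for $t<0$, so that $t_+^0$ is the Heaviside function.

\begin{lemma}\label{L:fact}
Let $p$ be as in \eqref{E:p}, and let $J\subset\{2,\dots,n\}$ have $d\geq0$ elements. Suppose that near $z^*$
\begin{equation}\label{E:chi}
\chi(z)=g(z')\prod_{j\in J}\big(\epsilon_j(z_j-z_j^*)\big)_+^k ,
\end{equation}
with $g$ smooth and $\epsilon_j=\pm1$. Put $L=\{z\in\mS: z_j=z_j^*\text{ for all }j\in J\}$.
\begin{itemize}
\item[i)] If $p\notin\Lambda_L$, then $p\notin\wf(\mu)'$.
\item[ii)] If $p\in\Lambda_L$ and $x_j^*\neq y_j^*$ for all $j\in J$, then $\mu\in I^{-kd-\frac d2}(\Lambda_L)$ microlocally at $p$. This order is exact if $g$ does not vanish at $z^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Rigid motions in $x'$ commute with $\mR$, $\mP$ and $\mR^*$, so we may assume $z^*=0$ and $\epsilon_j=1$. Let $I=\{1,\dots,n\}\setminus J$, and split vectors as $u=(u_I,u_J)$. In \eqref{E:pull}, the point $p$ corresponds to
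$$u^*=\Phi(x^*)-\Phi(y^*),\qquad\theta^*=(\tau/2,0,\dots,0),$$
and $p\in\Lambda_L$ if and only if $u_I^*=0$.

Let $\kappa$ be the sign of $\tau$, and let $w$ be the inverse Fourier transform of $(\kappa t)_+^k$ on $\rN$. Since $\partial_t^{k+1}(\kappa t)_+^k=\kappa^{k+1}k!\,\delta$,
\begin{equation}\label{E:w}
w(s)=\frac{k!}{2\pi}\,(-i\kappa s)^{-k-1}\qquad\text{for }s\neq0 .
\end{equation}
With a conic cut-off $\psi$ at $\theta^*$, define
$$A(\theta)=\psi(\theta)\,|\theta_1|^{-kd}g(\theta'/\theta_1),\qquad E(u)=\delta(u_I)\prod_{j\in J}w(u_j).$$
Then $A$ is a symbol of order $-kd$, and \eqref{E:chi} says that $m=A\hat E$ for $|\theta|\geq1$ in a cone around $\theta^*$. By (W1) and \eqref{E:pull},
\begin{equation}\label{E:fact}
\mu\equiv\big(A(D)E\big)^\sharp\quad\text{at }p .
\end{equation}
By pseudo-locality (W3), this remains true when $E$ is replaced by any tempered distribution equal to $E$ near $u^*$.

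\medskip

i) If $u_I^*\neq0$, we may replace $E$ by $0$.

\medskip

ii) Here $u_j^*=-2(x_j^*-y_j^*)\neq0$ for $j\in J$. By \eqref{E:w}, we may replace $E$ by $\delta(u_I)\beta(u_J)$, where $\beta\in C_0^\infty(\rN^d)$ and $\beta(u_J^*)\neq0$. Thus $\mu\equiv K^\sharp$ at $p$, with $\hat K(\theta)=A(\theta)\hat\beta(\theta_J)$. Inverting the Fourier transform in $\theta_J$ first, we get
\begin{align*}
K(u)&=\int e^{iu_I\cdot\theta_I}\,q(u_J,\theta_I)\,d\theta_I,\\
q(u_J,\theta_I)&=(2\pi)^{-n}\int e^{iu_J\cdot\theta_J}A(\theta_I,\theta_J)\,\hat\beta(\theta_J)\,d\theta_J .
\end{align*}
The order of $A$ is not positive, so $|\partial^\alpha A(\theta)|\leq C_\alpha(1+|\theta_I|)^{-kd-|\alpha|}$ uniformly in $\theta_J$. By the mean value theorem,
$$\big|\partial_{\theta_I}^\alpha\big(A(\theta_I,\theta_J)-A(\theta_I,0)\big)\big|\leq C'_\alpha\,|\theta_J|\,(1+|\theta_I|)^{-kd-1-|\alpha|}.$$
The Schwartz function $\hat\beta$ absorbs the factor $|\theta_J|$, as well as the powers of $\theta_J$ produced by derivatives in $u_J$. Hence
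\begin{equation}\label{E:q}
q(u_J,\theta_I)=(2\pi)^{d-n}A(\theta_I,0)\,\beta(u_J)\quad\text{modulo }S^{-kd-1}.
\end{equation}

So $K^\sharp$ is an oscillatory integral with an amplitude of order $-kd$ and the phase
$$\phi=\theta_I\cdot\big(\Phi(x)-\Phi(y)\big)_I ,$$
which has $n-d$ frequency variables. It is non-degenerate since $\Phi'$ is invertible. The amplitude is supported in a cone $|\theta_I|\leq C|\theta_1|$, and for $\theta_1\neq0$ we can write $(\theta_I,0)=\lambda(1,z')$ with $z\in L$. The equation $d_{\theta_I}\phi=0$ then says that $x-y\perp L$ and $|x-z|=|y-z|$, while \eqref{E:lin} gives $d_x\phi=2\lambda(x-z)$ and $-d_y\phi=2\lambda(y-z)$. Therefore $\phi$ parametrizes $\Lambda_L$, and $K^\sharp\in I^{-kd-\frac d2}(\Lambda_L)$ by (F1). By \eqref{E:q}, the leading term of the amplitude at $p$ is a nonzero multiple of $g(0)$, which proves exactness.
\end{proof}

\subsection{Proof of the two dimensional results}

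\begin{proof}[\bf Proof of Proposition~\ref{P:2} and Theorem~\ref{T:2}]
At an interior point of $\Gamma$, \eqref{E:chi} holds with $J=\emptyset$ and $L=\mS$. At $z_\pm$, Taylor's formula gives \eqref{E:chi} with $J=\{2\}$, $L=\{z_\pm\}$ and $g(\pm1)\neq0$. The proposition now follows from parts i) of the two lemmas.

A point of $\Delta$ lies outside $\Lambda_+\cup\Lambda_-$ exactly when $\ell(x,\xi)$ misses both end points. So a) is Lemma~\ref{L:mult}~ii). On $\Lambda_\pm\setminus\Delta$ we have $x_2\neq y_2$ by \eqref{E:same}. So b) is Lemma~\ref{L:fact}~ii) with $d=1$.
\end{proof}

\noindent{\bf Discussion 1.} The Sobolev gain can be read from \eqref{E:fact}. In the setting of Lemma~\ref{L:fact}, let $J_0=\{j\in J:x_j^*\neq y_j^*\}$ and $r=|J_0|$. Replace only $\prod_{j\in J_0}w(u_j)$ by a function $\beta\in C_0^\infty(\rN^r)$ equal to it near $u^*_{J_0}$. Then $\mu\equiv K^\sharp$ at $p$, where
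$$\hat K(\theta)=A(\theta)\,\hat\beta(\theta_{J_0})\prod_{j\in J\setminus J_0}(\kappa\theta_j)_+^k=O\big((1+|\theta|)^{-kr}\big).$$
By Plancherel's theorem, convolution with $K$ maps $H^s$ to $H^{s+kr}$. Hence $\mu$ agrees microlocally at $p$ with the kernel of a continuous operator
\begin{equation}\label{E:sob}
H^s_{comp}(\Omega)\to H^{s+kr}_{loc}(\Omega),\qquad s\in\rN .
\end{equation}
On $\Lambda_\pm\setminus\Delta$ we have $r=1$. This is the gain of $k$ derivatives for the artifacts obtained in \cite{N}.

\section{Three dimensional problem}\label{S:3dim}

Now let $n=3$ and $\Gamma=\{0\}\times[-a,a]\times[-b,b]$ with $a,b>0$. On $\Gamma$ let
$$\chi(z)=h_2(z_2)\,h_3(z_3),$$
where $h_2\in C^\infty([-a,a])$ and $h_3\in C^\infty([-b,b])$ vanish to order $k$ at the end points. Following \cite{N}, we call the vertices ${\bf v}_1,\dots,{\bf v}_4$ and the closed edges ${\bf e}_5,\dots,{\bf e}_8$, with ${\bf e}_5,{\bf e}_6$ parallel to the $z_2$-axis. Put
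$$\Lambda_j=\Lambda_{\{{\bf v}_j\}}\quad(1\leq j\leq4),\qquad\Lambda_j=\Lambda_{{\bf e}_j}\quad(5\leq j\leq8).$$
Thus $x_2=y_2$ on $\Lambda_5\cup\Lambda_6$, and $x_3=y_3$ on $\Lambda_7\cup\Lambda_8$.

\begin{prop}[{\cite{FQ15,N}}]\label{P:3}
$\wf(\mu)'\subset\Delta_\mV\cup\Lambda_1\cup\dots\cup\Lambda_8$.
\end{prop}

\begin{theorem}[{\cite[Theorem~3.3]{N}}]\label{T:3}
\leavevmode
\begin{itemize}
\item[a)] At each point of $\Delta\setminus\bigcup_{l=1}^8\Lambda_l$, the kernel $\mu$ is microlocally in $I^0(\Delta)$ and has principal symbol $\sigma_0$.
\item[b)] Let $1\leq j\leq4$. At each point of $\Lambda_j\setminus\bigcup_{l=5}^8\Lambda_l$, it is microlocally in $I^{-2k-1}(\Lambda_j)$, and this order is exact.
\item[c)] Let $5\leq j\leq8$. At each point of $\Lambda_j\setminus\big(\Delta\cup\bigcup_{l=1}^4\Lambda_l\big)$, it is microlocally in $I^{-k-\frac12}(\Lambda_j)$. This order is exact wherever $h_2(z_2)\neq0$ (for $j=5,6$) or $h_3(z_3)\neq0$ (for $j=7,8$). In particular, it is exact for $z$ near the ends of ${\bf e}_j$.
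\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Proposition~\ref{P:3} and Theorem~\ref{T:3}]
Taylor's formula gives \eqref{E:chi} at every $z^*\in\Gamma$, with the following data.
\begin{center}
\begin{tabular}{l|c|c|l}
position of $z^*$ & $J$ & $L$ & $g\neq0$ at $z^*$\\ \hline
interior of $\Gamma$ & $\emptyset$ & $\mS$ & if $\chi(z^*)\neq0$\\
inside ${\bf e}_5$ or ${\bf e}_6$ & $\{3\}$ & line of the edge & if $h_2(z_2^*)\neq0$\\
inside ${\bf e}_7$ or ${\bf e}_8$ & $\{2\}$ & line of the edge & if $h_3(z_3^*)\neq0$\\
vertex & $\{2,3\}$ & $\{z^*\}$ & always
\end{tabular}
\end{center}
The proposition follows from parts i) of Lemmas~\ref{L:mult} and~\ref{L:fact}.

\medskip

a) At these points $\ell(x,\xi)$ misses $\partial\Gamma$, so Lemma~\ref{L:mult}~ii) applies.

\medskip

b) A point of $\Lambda_j$ with $x_2=y_2$ or $x_3=y_3$ belongs to the relation of one of the two edges through ${\bf v}_j$. Such points are excluded, so Lemma~\ref{L:fact}~ii) applies with $d=2$.

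\medskip

c) By symmetry, let $j=5$ or $6$. Since the point $p$ is not in $\Lambda_1\cup\dots\cup\Lambda_4$, its center $z^*$ lies inside ${\bf e}_j$, and $\Lambda_j$ coincides with $\Lambda_L$ near $p$. Since $x_2^*=y_2^*$ and $p\notin\Delta$, \eqref{E:same} gives $x_3^*\neq y_3^*$. So Lemma~\ref{L:fact}~ii) applies with $d=1$.
\end{proof}

\begin{rem}\label{R:diag}
Part c) is stated in \cite{N} without removing $\Delta$. The proof there uses $x_3\neq y_3$ on $\Lambda_5$ and $\Lambda_6$, so it covers the same points as ours. To see that $\Delta$ must be removed, take $p\in\Delta\cap\Lambda_5$ with $z^*$ inside ${\bf e}_5$ and $h_2(z_2^*)\neq0$. Then $p$ is a limit of diagonal points whose lines meet the interior of $\Gamma$ where $\chi\neq0$. By a), these points lie in $\wf(\mu)'$, and they do not lie in $\Lambda_5$. Hence $\mu$ is not microlocally in $I^\nu(\Lambda_5)$ at $p$ for any $\nu$. The factorization \eqref{E:fact} remains valid at such points.
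\end{rem}

\noindent{\bf Discussion 2.} In \eqref{E:sob} we have $r=2$ at the points of b) and $r=1$ at the points of c). This gives the gain of $2k$ derivatives for vertex artifacts and of $k$ derivatives for edge artifacts. The estimate also covers the off-diagonal points lying on both a vertex relation and an edge relation, a case left open in \cite[Discussion~4]{N}. There $d=2$ and $r=1$, so the gain is at least $k$ derivatives.

\section{Concluding remarks}\label{S:Re}

\begin{itemize}
\item[1)] Lemma~\ref{L:fact} restricts neither the dimension nor the smooth factor $g$. It therefore applies to boxes $\Gamma$ of any dimension, and to cut-offs of the form \eqref{E:chi} that are not products of functions of one variable. A face of codimension $d$ in $\mS$ gives the order $-d(k+\frac12)$ and a gain of $kd$ derivatives at the points described in part ii) of the lemma.

\item[2)] Flatness is used in \eqref{E:lin}, which makes the phase linear in the $n$ coordinates of $\Phi$. Our argument does not replace that of \cite{BFN} for general curved surfaces.
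\end{itemize}

\appendix
\section{Appendix}

Our conventions are $\hat F(\theta)=\int e^{-iu\cdot\theta}F(u)\,du$, with inverse transform $m\mapsto\check m$, and $\widehat{A(D)v}=A\hat v$. We write $S^\nu$ for the standard symbols of order $\nu$.

\subsection{Wave front sets}

As usual, $\wf(\mu)'=\{(x,\xi;y,\eta):(x,\xi;y,-\eta)\in\wf(\mu)\}$. We write $\mu\equiv\mu_1$ \emph{at} $p$ if $p\notin\wf(\mu-\mu_1)'$.

\begin{itemize}
\item[(W1)] If $v$ is tempered and $\hat v$ vanishes for large $|\theta|$ in an open cone containing $\theta^*\neq0$, then $(u,\theta^*)\notin\wf(v)$ for all $u$ \cite[Lemma~8.1.7]{H1}.

\item[(W2)] If $U$ is a submersion, then $\wf(v\circ U)\subset\{(X,U'(X)^t\theta):(U(X),\theta)\in\wf(v)\}$ \cite[Theorem~8.2.4]{H1}.

\item[(W3)] If $A(\theta)$ is a symbol and the tempered distribution $v$ vanishes near $u^*$, then $A(D)v$ is smooth near $u^*$ \cite[Section~18.1]{H3}.
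\end{itemize}

\subsection{Fourier distributions}

We say that $\mu\in I^\nu(\Lambda)$ \emph{microlocally at} $p$ if $\mu\equiv\mu_1$ at $p$ for some $\mu_1\in I^\nu(\Lambda)$. The order is \emph{exact} if no smaller $\nu$ has this property. Orders are normalized as in \cite{H71,N}.

\begin{itemize}
\item[(F1)] Let $\phi(x,y,\theta)$ be a phase function, with $\theta$ in an open cone of $\rN^N\setminus0$. Assume that it is non-degenerate, that is, the differentials of the $\partial_{\theta_i}\phi$ are independent on $C=\{d_\theta\phi=0\}$. Assume also that it parametrizes $\Lambda$, that is, $(x,y,\theta)\mapsto(x,d_x\phi;y,-d_y\phi)$ is a diffeomorphism of $C$ onto $\Lambda$. If $q\in S^\nu$ is supported in a closed subcone, then by definition
$$\int e^{i\phi(x,y,\theta)}q(x,y,\theta)\,d\theta\in I^{\nu+\frac{N-n}2}(\Lambda).$$
If $q$ has a homogeneous leading term of degree $\nu$ that is nonzero at a point of $C$, the order is exact at the corresponding point of $\Lambda$ \cite[Section~3.2]{H71}.

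\item[(F2)] Let $A(\theta)$ be a symbol of order $0$. Conjugating $A(D)$ by the map $F\mapsto\rho\cdot(F\circ\Phi)$, where $\Phi$ is a diffeomorphism and $\rho>0$ is smooth, gives a pseudo-differential operator with principal symbol $A\big((\Phi'(x)^t)^{-1}\xi\big)$. Its kernel lies in $I^0(\Delta)$ \cite[Section~18.1]{H3}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BFN} L.~L.~Barannyk, J.~Frikel and L.~V.~Nguyen, On artifacts in limited data spherical Radon transform: curved observation surface, \emph{Inverse Problems} 32 (2016), 015012.

\bibitem{Be} A.~Beltukov, Inversion of the spherical mean transform with sources on a hyperplane, arXiv:0910.1380.

\bibitem{BK} A.~L.~Bukhgeim and V.~B.~Kardakov, Solution of the inverse problem for the equation of elastic waves by the method of spherical means, \emph{Siberian Math. J.} 19 (1978).

\bibitem{De} A.~Denisjuk, Integral geometry on the family of semi-spheres, \emph{Fract. Calc. Appl. Anal.} 2 (1999).

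\bibitem{FQ13} J.~Frikel and E.~T.~Quinto, Characterization and reduction of artifacts in limited angle tomography, \emph{Inverse Problems} 29 (2013), 125007.

\bibitem{FQ15} J.~Frikel and E.~T.~Quinto, Artifacts in incomplete data tomography with applications to photoacoustic tomography and sonar, \emph{SIAM J. Appl. Math.} 75 (2015); arXiv:1407.3453.

\bibitem{H71} L.~H\"ormander, Fourier integral operators I, \emph{Acta Math.} 127 (1971), 79--183.

\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Ka} A.~I.~Katsevich, Local tomography for the limited-angle problem, \emph{J. Math. Anal. Appl.} 213 (1997), 160--182.

\bibitem{NR} E.~K.~Narayanan and Rakesh, Spherical means with centers on a hyperplane in even dimensions, \emph{Inverse Problems} 26 (2010); arXiv:0911.4582.

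\bibitem{N13} L.~V.~Nguyen, Inverting spherical Radon transform by a closed-form formula: a microlocal analytic point of view, arXiv:1307.2634.

\bibitem{N} L.~V.~Nguyen, On artifacts in limited data spherical Radon transform: flat observation surfaces, arXiv:1407.4496; \emph{SIAM J. Math. Anal.} 47 (2015). Statements and numbering are quoted from the arXiv version.

\bibitem{N15a} L.~V.~Nguyen, How strong are streak artifacts in limited angle computed tomography?, \emph{Inverse Problems} 31 (2015); arXiv:1407.3037.

\bibitem{N15b} L.~V.~Nguyen, On the strength of streak artifacts in limited angle weighted X-ray transform, arXiv:1512.01287.

\bibitem{No} S.~J.~Norton, Reconstruction of a reflectivity field from line integrals over circular paths, \emph{J. Acoust. Soc. Amer.} 67 (1980).

\bibitem{Pa} V.~P.~Palamodov, Reconstruction from limited data of arc means, \emph{J. Fourier Anal. Appl.} 6 (2000), 25--42.

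\end{thebibliography}

\end{document}
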